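# The exact range of unpredictability of $\sin[n\Delta t\,\sin(n\Delta t_1)]$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine for which parameters, and over which range of lags, the sequence $\sin[n\Delta t\sin(n\Delta t_1)]$ is unpredictable. Suppose that $\Delta t\neq0$ and that $\Delta t_1/\pi$ is irrational and not a Liouville number. Then a term with random index near $N$ is asymptotically independent of any bounded number of terms at lags up to $N^{o(1)}$, provided the lags avoid a very small exceptional set. Neither the condition on the parameters nor the range of lags can be relaxed. For runs of length $N^{o(1)}$ we deduce Donsker's invariance principle, Kolmogorov's law, exponential spacings, and square-root bounds for the spectrum and the autocorrelation. The results apply to all nonzero rational $\Delta t$ and $\Delta t_1$.

**Keywords**: Oscillating sequences; Random number generator; Invariance principle; Determinant method

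## 1. Introduction

Morosetti [1] proposed the sequences

$$X_n=\sin[n\Delta t\sin(n\Delta t_1)],\qquad Y_n=\arccos(X_n)/\pi$$

as sources of unpredictable dynamics. His evidence was an aperiodicity argument and numerical tests, mostly with $\Delta t=3$ and $\Delta t_1=3.03$. Put $\beta=\Delta t/2\pi$, $\alpha=\Delta t_1=2\pi\theta$ and

$$x_n=\beta n\sin n\alpha .\qquad(1)$$

Then $X_n=\sin2\pi x_n$ and $Y_n=2\|x_n-\frac14\|$, where $\|\cdot\|$ is the distance to the nearest integer.

The distribution modulo 1 of such sequences was studied by Berend, Boshernitzan and Kolesnik [2,3]. The strongest independence result we know is due to Berend and Kolesnik [4]: for a nonconstant polynomial $P$, the sequence $P(n)\cos n\alpha$ is completely uniformly distributed if $\cos\alpha$ is transcendental. Recent work gives exponential sum estimates and pointwise ergodic theorems [5], and equidistribution on nilmanifolds [6].

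These results concern one term, or a fixed block of terms. They do not give the limit laws behind the usual tests of randomness, which involve lags that grow with the sample.

We treat growing lags, up to the optimal range. Call the parameters *admissible* if $\beta\ne0$ and there are $c_0>0$, $\kappa\ge1$ with

$$\|q\theta\|\ge c_0q^{-\kappa}\qquad(q=1,2,\dots).\qquad(2)$$

Since $\pi$ is not a Liouville number [7], all nonzero rational $\Delta t,\Delta t_1$ are admissible.

Some lags must in general be excluded. For example, $\cos\alpha=3/5$ satisfies (2) by Baker's theory of linear forms in logarithms, and yet

$$25x_n-60x_{n-1}+86x_{n-2}-60x_{n-3}+25x_{n-4}=0 .$$

The main point of the proof is that all such relations, exact or approximate, are confined to very few lags.

## 2. Testing the sequence

Fix $0<\gamma\le1$. The *seed* $n$ is a uniformly random integer in $(N,N+N^\gamma]$, and $\mathbb E$ denotes the average over it. The parameters are fixed, and constants may depend on $\alpha,\beta,\gamma$. We write $e(x)=\exp(2\pi\mathrm ix)$ and $z=e(\theta)$. The norm $\|f\|_V$ is the supremum of $|f|$ plus the variation of $f$ on $[0,1]$.

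**Theorem 1.** *Let the parameters be admissible. Given integers $k,B\ge1$ and $0<\varepsilon<1$, there is $A$ with the following property. For each integer $L\ge A$ there is a set $D=-D$ of at most $L^\varepsilon$ nonzero integers such that, for all $N\ge L^A$,*

$$\Big|\,\mathbb E\,f_0(x_n)\prod_{i\ge1}f_i(x_{n+d_i})-\int_0^1f_0\cdot\mathbb E\prod_{i\ge1}f_i(x_{n+d_i})\Big|\le L^{-B}.\qquad(3)$$

*Here the $f_i$ are any $1$-periodic functions with $\|f_i\|_V\le1$. The lags $d_i$ are any $k$ or fewer distinct nonzero integers in $[-L,L]$, at most one of which lies in $D$. For almost every $\alpha$ one can take $D=\emptyset$.*

Thus (3) holds for every $k$ when $N\to\infty$ and

$$L=L(N)\to\infty,\qquad \log L/\log N\to0.\qquad(4)$$

The next theorem shows that both (4) and admissibility are needed.

**Theorem 2.** *(a) For every $\delta>0$ there is $k$ such that the following holds for any parameters and all large $N$. If $N^\delta\le L\le N$ and $|D|\le L^{1/2}$, then there are at most $k$ distinct lags $d_i\in[1,L]\setminus D$, and signs, such that for every seed*

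$$\Big|x_n-\sum_i\pm x_{n-d_i}\Big|\le1/N .$$

*(b) If the parameters are not admissible, there is $L(N)$ satisfying (4) such that the following holds for infinitely many $N$. Whenever $|D|\le L^{1/2}$, there is $d$ with $d,2d\in[1,L]\setminus D$ and $|x_n-2x_{n-d}+x_{n-2d}|\le1/N$ for every seed.*

**Theorem 3.** *Let the parameters be admissible, let $L$ satisfy (4), and put $U_j=Y_{n+j}$ for $1\le j\le L$. As $N\to\infty$, the following hold.*

*(a) If $f:[0,1]\to\mathbb R^s$ has bounded variation and mean zero, the linearly interpolated walk $L^{-1/2}\sum_{j\le Lt}f(U_j)$ converges in law to Brownian motion with covariance $\int ff^{T}$.*

*(b) For real such $f$ and any $\varepsilon>0$, with probability tending to $1$,*

$$\sup_\omega\Big|\sum_{j\le L}f(U_j)e(j\omega)\Big|\le L^{1/2+\varepsilon},\qquad\max_{1\le d<L}\Big|\sum_{j\le L-d}f(U_j)f(U_{j+d})\Big|\le L^{1/2+\varepsilon}.$$

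*(c) The process $G(t)=L^{-1/2}(\#\{j:U_j\le t\}-Lt)$ converges in law to the Brownian bridge. In particular, $\sup|G|$ has Kolmogorov's limit law.*

*(d) For each $s>0$, the proportion of spacings of the ordered $U_j$ that exceed $s/L$ tends to $\exp(-s)$ in probability.*

*Conversely, if (c) holds for every $L$ satisfying (4), the parameters are admissible.*

### 2.1 Fourier analysis

We need a uniform exponential sum estimate. The device of passing to progressions whose step $q$ makes $\|q\theta\|$ small comes from [2]; see also [5,6].

**Lemma 1.** *Assume (2), and fix $p\ge1$. There is $c>0$ such that*

$$\mathbb E\,e\big(\operatorname{Im}(Q(n)z^n)\big)\ll N^{-c}$$

*for every complex polynomial $Q$ of degree $p$ whose coefficients have modulus at most $N^c$ and whose leading coefficient $\xi$ satisfies $|\xi|\ge N^{-c}$.*

*Proof.* Put $\sigma=\gamma/4\kappa$. Dirichlet's theorem gives $q\le N^\sigma$ with $q\theta\equiv\delta\pmod1$ and $|\delta|\le N^{-\sigma}$. By (2), $M=1/|\delta|$ satisfies $N^\sigma\le M\ll N^{\gamma/4}$.

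Replacing $n$ by $n+qm$, with $1\le m\le M$, changes the average by $O(N^{-\gamma/2})$. So it suffices to prove, for each seed, that

$$\sum_{1\le m\le M}e(\psi(m))\ll MN^{-c},\qquad\psi(t)=\operatorname{Im}\big(Q(n+qt)z^ne(\delta t)\big).$$

Define the integer $j$ by $M^{j-2}<N^p\le M^{j-1}$. For large $N$ we have $4\le j\le2+p/\sigma$. Take $c\le\min(1/8,\sigma)$. Since $qM\ll N^{1/2}$, Leibniz's rule gives, on $[0,M]$,

$$\psi^{(j)}(t)=\Lambda\big(\sin(2\pi\delta t+\omega)+O(N^{-1/4})\big),\qquad\Lambda=|\xi|n^p(2\pi/M)^j,$$

for some real $\omega$.

Discard the set where this sine has modulus below $N^{-c}$. It contains $O(MN^{-c})$ integers. On each of the $O(1)$ remaining intervals,

$$\lambda\le|\psi^{(j)}|\le h\lambda,\qquad h=4N^c,\quad\lambda=\Lambda N^{-c}/2,$$

and $N^{-2c}M^{-2}\ll\lambda\ll M^{-1}$. With $J=2^{j-1}$, van der Corput's derivative test [8, Theorem 5.13] bounds the sum over such an interval by a constant times

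$$h^{2/J}M\lambda^{1/(2J-2)}+M^{1-2/J}\lambda^{-1/(2J-2)}+1\ll N^cM^{1-1/(2J-2)}.$$

Since $M\ge N^\sigma$ and $J$ is bounded independently of $c$, this suffices for small $c$. ∎

### 2.2 Approximate relations

The Fourier coefficients arising in (3) lead to $\xi=\beta(h_0+\sum h_iz^{d_i})$. To use Lemma 1, we need a lower bound for this sparse polynomial that is a fixed power of its degree.

**Lemma 2.** *Assume (2). Given integers $k,B\ge1$ and $0<\varepsilon<1$, there is $A_0$ such that for every $L\ge A_0$ there is a set $D=-D$ of at most $L^\varepsilon$ nonzero integers with*

$$|h_0+h_1z^{d_1}+\dots+h_kz^{d_k}|\ge L^{-A_0}.\qquad(5)$$

*This holds for all integers $|h_i|\le L^B$ with $h_0\ne0$, and all distinct nonzero integers $d_i\in[-L,L]$, at most one of which lies in $D$. For almost every $\theta$ one can take $D=\emptyset$.*

The closest earlier work is Habegger's count of rational points near definable sets, which he applied to small sums of roots of unity [9]; see also [10]. We pass to Robinson's asymptotic field [11], where approximate relations become exact. There we use the Bombieri–Pila determinant method [12] together with Noether normalization, as Binyamini and Kato do for rigid analytic sets [13]. We finish with a differential argument of the type used by Ax [14].

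**Lemma 3.** *Let $K$ be complete for a nontrivial non-archimedean absolute value, with $|j|=1$ for all positive integers $j$. Let $R\subset K$ be a subring whose nonzero elements have absolute value at least $1$. Let $P_1,P_2,\ldots\in K^s$ have all coordinates of absolute value at most $\rho<1$, and suppose that an invertible affine map $y$ sends every $P_\nu$ into $R^s$.*

*Let $a_0,\dots,a_k,t_0,\dots,t_k\in K[Z_1,\dots,Z_s]$, where $t_0=0$ and the coefficients of each $t_i$ have absolute value less than $1$. Suppose that $\sum_ia_i\exp t_i$ vanishes at every $P_\nu$.*

*Then there are an infinite set $S$ of indices and a set $I\subset\{0,\dots,k\}$ containing $0$ such that, on $\{P_\nu:\nu\in S\}$, each $t_i$ with $i\in I$ is constant and $\sum_{i\in I}a_i\exp t_i$ vanishes.*

*Proof. Step 1: an algebra of functions.* Let $T=K\langle Z_1,\dots,Z_s\rangle$ be the Tate algebra of power series whose coefficients tend to zero, normed by the largest coefficient. It contains each $\exp t_i$. It is Noetherian and its ideals are closed [15, §5.2].

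Fix a nonprincipal ultrafilter on the indices $\nu$. The series vanishing at $P_\nu$ for almost all $\nu$ form a prime ideal $\mathfrak p$. Since $\mathfrak p$ is finitely generated, all its elements vanish at $P_\nu$ for all $\nu$ in one set $S$ of the ultrafilter.

Elements of the domain $\mathcal A=T/\mathfrak p$ are therefore functions on these points. Their values are bounded by the quotient norm, and an element vanishing at almost all of the points is zero. An element algebraic over $K$ takes finitely many values, hence one value almost everywhere, and so lies in $K$.

Noether normalization [15, §6.1.2] gives $w_1,\dots,w_r\in T$ of norm at most $1$ such that $K\langle W_1,\dots,W_r\rangle\to\mathcal A$, $W_i\mapsto w_i$, is injective and finite. Subtracting constant terms, we may assume $|w_i(P_\nu)|\le\rho$. Choose module generators $b_1,\dots,b_g$ of norm at most $1$. By the open mapping theorem, every $f\in\mathcal A$ can be written as

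$$f=\sum_{j\le g}F_j(w)b_j,\qquad\|F_j\|\le C\|f\|.\qquad(6)$$

If $r=0$, then $\mathcal A=K$ and we take $I=\{0,\dots,k\}$. Assume $r\ge1$. Let $F$ be the fraction field of $\mathcal A$, and let $E\subset F$ be the field generated over $K$ by the images of the $Z_j$.

*Step 2: $E$ has transcendence degree at most $r$.* Otherwise some $r+1$ components of $y$ are algebraically independent in $\mathcal A$. Consider the $\mu=(m+1)^{r+1}$ monomials of degree at most $m$ in each of these components. They are linearly independent as functions on our points. Their values at suitable $\mu$ points therefore have a nonzero determinant $\Delta\in R$, and $|\Delta|\ge1$.

Each monomial has norm at most $C_1^m$. Expand it by (6) in the functions $b_jw^\lambda$, $\lambda\in\mathbb Z_{\ge0}^r$, and expand $\Delta$ multilinearly. Terms with a repeated pair $(j,\lambda)$ vanish. For $\mu$ distinct pairs and large $\mu$, the degrees of the $\lambda$ add up to at least $c_1\mu^{1+1/r}$, with $c_1>0$. The ultrametric inequality gives

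$$1\le|\Delta|^{1/\mu}\le CC_1^m\rho^{\,c_1m^{1+1/r}},$$

which is false for large $m$.

*Step 3: derivations.* The derivations $\partial_i=\partial/\partial W_i$ extend to $F$, which is a finite extension in characteristic zero of the fraction field of $K\langle W\rangle$. Choose $u\in\mathcal A\setminus\{0\}$ with all $u\partial_ib_j\in\mathcal A$. By (6), $u\partial_i$ is a bounded operator on $\mathcal A$. The chain rule

$$\partial_if=\sum_j\frac{\partial f}{\partial Z_j}\,\partial_iZ_j$$

therefore extends by continuity from polynomials to all $f\in T$.

Applied to $w_1,\dots,w_r$, it shows that the matrix $(\partial_iZ_j)$ has rank $r$. After renumbering the variables, suitable $F$-linear combinations $\partial_i'$ of the $\partial_i$ satisfy $\partial_i'Z_j=\delta_{ij}$ for $i,j\le r$. Hence $Z_1,\dots,Z_r$ are algebraically independent. By Step 2 they form a transcendence basis of $E$.

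Every $K$-derivation $\partial$ of $E$ thus agrees on $E$ with $\sum_{i\le r}(\partial Z_i)\partial_i'$. In particular, it extends to $F$ with $\partial\exp t_i=(\partial t_i)\exp t_i$.

*Step 4: independence of the exponentials.* Call $i,j$ equivalent if $t_i-t_j$ is constant in $\mathcal A$. Then $\exp t_i$ and $\exp t_j$ are proportional over $K$. We claim that exponentials from distinct classes are linearly independent over $E$. The lemma follows from this, with $I$ the class of $0$.

Suppose not. Divide a shortest relation by one of its terms to get

$$1+\sum_lB_l\exp\tau_l=0,$$

where the sum is nonempty, $B_l\in E^\times$, and each $\tau_l\in E$ is transcendental over $K$. By minimality, applying any $K$-derivation $\partial$ of $E$ gives $\partial B_l=-B_l\,\partial\tau_l$.

Fix $l$ and complete $\tau=\tau_l$ to a transcendence basis, so that $E$ is finite over a rational function field $K_1(\tau)$. Take $\partial=d/d\tau$. The norm $b\in K_1(\tau)^\times$ of $B_l$ satisfies

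$$db/d\tau=-[E:K_1(\tau)]\,b .$$

Comparing degrees shows that no nonzero rational function does so. ∎

*Proof of Lemma 2.* Suppose the first assertion fails. Then for each $m$ there is $L=L_m\ge m$ such that every allowed set $D$ admits a *relation*: a choice of $h_i,d_i$ as in the lemma for which the sum in (5) has modulus below $L^{-m}$.

Choose $\lfloor L^\varepsilon/2k\rfloor$ relations in succession, each time taking for $D$ the earlier lags and their negatives. Any two of these relations share at most one lag.

Put $l_i=\lfloor d_i\theta\rfloor$, $u_i=d_i\theta-l_i$ and $\eta=\varepsilon/4k$. By the pigeonhole principle, $\gg L^{\varepsilon/2}$ of the relations have $(u_1,\dots,u_k)$ in one cube of side $L^{-2\eta}$. Label these by superscripts $\nu=1,2,\dots$. For each fixed $\nu$, the $\nu$-th relation exists for all large $m$.

Fix a nonprincipal ultrafilter $\mathcal U$ on the indices $m$. For a complex sequence $a=(a_m)$ put

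$$|a|_*=\exp\Big(\lim_{\mathcal U}\frac{\log|a_m|}{\log L_m}\Big).$$

The sequences with $|a|_*<\infty$, modulo those with $|a|_*=0$, form a field with non-archimedean absolute value $|\cdot|_*$. Let $K$ be its completion, and let $R$ be the ring of classes of integer sequences. These satisfy the hypotheses of Lemma 3. By Taylor's theorem, if $|a|_*<1$ then the class of $(\exp a_m)$ is the sum of the exponential series at $a$.

The $\nu$-th relation defines a point

$$P_\nu=\Big((h_i^\nu L^{-B-1})_{0\le i\le k},\ (d_i^\nu L^{-2})_{1\le i\le k},\ (L^\eta(u_i^\nu-u_i^1))_{1\le i\le k}\Big)\in K^{3k+1}.$$

Its coordinates have absolute value at most $\exp(-\eta)$. One invertible affine map sends each $P_\nu$ to $(h^\nu,d^\nu,l^\nu)\in R^{3k+1}$.

Regard $h_i,u_i$ as affine functions of the coordinates. Put $a_0=h_0$, $t_0=0$, and

$$a_i=h_i\,e(u_i^1),\qquad t_i=2\pi\mathrm i\,(u_i-u_i^1)\qquad(1\le i\le k).$$

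Each such $t_i$ is $2\pi\mathrm iL^{-\eta}$ times a coordinate. At $P_\nu$, the function $\sum a_i\exp t_i$ equals the class of the sum in (5), which is zero. Lemma 3 now supplies $S$ and $I$.

Take $\nu\ne\nu'$ in $S$. For $i\in I\setminus\{0\}$ we have $u_i^\nu=u_i^{\nu'}$ in $K$. Hence $\|(d_i^\nu-d_i^{\nu'})\theta\|<L^{-\kappa-1}$ for $\mathcal U$-almost all $m$, and (2) forces $d_i^\nu=d_i^{\nu'}$. Two relations share at most one lag, so $|I|\le2$.

The $\nu$-th relation therefore satisfies either $h_0=0$ or $h_0+h_iz^{d_i}=0$ in $K$. The first is excluded. In the second case $h_i\ne0$, and taking imaginary parts gives $\|2d_i\theta\|<L^{-\kappa-1}$ for $\mathcal U$-almost all $m$. This contradicts (2).

For the last assertion we use Nazarov's inequality [16]. If a trigonometric polynomial $p$ has at most $k+1$ terms and $\Omega\subset[0,1]$ has positive measure, then the sum of the moduli of its coefficients is at most $(C/|\Omega|)^k\sup_\Omega|p|$, with $C$ absolute. So each choice of $h_i,d_i$ violates (5) on a set of $\theta$ of measure $O(L^{-A_0/k})$. There are $O(L^{(k+1)(B+1)})$ choices, and the Borel–Cantelli lemma applies for large $A_0$. ∎

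### 2.3 Return maps: proof of Theorem 1

We may assume there are exactly $k$ lags, by adding lags outside $D$ with $f_i=1$. Put $H=L^{B+1}$ and $d_0=0$, and take $D$ from Lemma 2 with $B+1$ in place of $B$. For integers $|h_i|\le H$,

$$\sum_{i=0}^kh_ix_{n+d_i}=\operatorname{Im}(Q(n)z^n),\qquad Q(t)=\beta\sum_{i=0}^kh_iz^{d_i}(t+d_i).$$

The coefficients of $Q$ are $O(L^{B+2})$. If $h_0\ne0$, the leading one has modulus at least $|\beta|L^{-A_0}$. For large $A$, Lemma 1 gives

$$\mathbb E\,e\Big(\sum_ih_ix_{n+d_i}\Big)\ll N^{-c}\qquad(h_0\neq0).\qquad(7)$$

It also gives $\mathbb E\,e(hx_{n+d_i})\ll N^{-c}$ for $0<|h|\le H$. By the Erdős–Turán inequality [17], each $x_{n+d_i}$ has discrepancy $O(1/H)$ modulo 1, again for large $A$.

Let $g_i$ be the Fejér mean of $f_i$ of degree $H$. Then $\|g_i\|_V\le1$ and $\int|f_i-g_i|\ll H^{-1}\log H$. Koksma's inequality [17] gives

$$\mathbb E\,|f_i-g_i|(x_{n+d_i})\ll H^{-1}\log H .$$

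Replace each $f_i$ by $g_i$ in (3) and expand. The terms with $h_0=0$ cancel exactly, and (7) bounds the others. The left side of (3) is therefore $O(H^{-1}\log H+H^{k+1}N^{-c})$. This is at most $L^{-B}$ if $A$ is large. ∎

### 2.4 Predictability: proof of Theorem 2

(a) Choose greedily a set $\mathcal E$ of at least $L/(|D|+1)\ge N^{\delta/2}/2$ integers in $[1,L]$ with no positive difference in $D$. Put $s=\lceil34/\delta\rceil$. To each $s$-element subset of $\mathcal E$ attach the vector $(\sum z^a,\sum az^a)\in\mathbb C^2$.

There are $\gg N^{17}$ subsets, and their vectors lie in $O(N^{16})$ cubes of side $N^{-3}$. Two subsets thus fall in the same cube. Their difference gives coefficients $\epsilon_a\in\{0,\pm1\}$, between $1$ and $2s$ of them nonzero, with

$$\sum\epsilon_az^a\ll N^{-3},\qquad\sum\epsilon_aaz^a\ll N^{-3}.$$

By (1), $\sum\epsilon_ax_{m+a}\ll N^{-2}$ for all $|m|\le2N$. Take $m=n-a^*$, where $a^*$ is the largest index with a nonzero coefficient. The remaining lags $a^*-a$ avoid $D$.

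(b) The case $\beta=0$ is trivial. Otherwise (2) fails, so for each $m\ge4$ there are arbitrarily large $q$ with $\|q\theta\|\le q^{-4m}$. Choose these $q$ increasing with $m$, and put $N=q^m$, $L=q^3$. For other $N$ put $L=\lceil\log N\rceil$. Then (4) holds.

For $N=q^m$, every multiple $d\le3N$ of $q$ has $\|d\theta\|\ll N^{-3}$. Hence

$$x_{n-d}=\beta(n-d)\sin n\alpha+O(N^{-2}),\qquad x_d=O(N^{-2}).\qquad(8)$$

There are $\lfloor q^2/2\rfloor>2|D|$ multiples $d$ of $q$ in $[1,L/2]$, so one of them has $d,2d\notin D$. By (8), its second difference is $O(N^{-2})$. ∎

The converse in Theorem 3 follows from the same construction. By (8), at least $q^2=L^{2/3}$ of the $U_j$ are within $O(N^{-2})$ of $1/2$, for every seed. Hence $\sup|G|\gg L^{1/6}$.

### 2.5 Random walk

From now on the parameters are admissible, (4) holds, and $N$ is large. Fix $r$, and consider a block of $\ell\le L$ consecutive indices in $[1,L]$. Apply Theorem 1 with $\ell$ in place of $L$, and with $k=2r$, $B=r+2$, $\varepsilon=1/4r$. Call two indices *adjacent* if their difference lies in $D$.

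Shifting the seed by $j\le L$ changes a bounded average by $O(LN^{-\gamma})=O(\ell^{-B})$. Also, the map $x\mapsto2\|x-\frac14\|$ preserves Lebesgue measure. We obtain two rules.

* **Independence.** Consider $\mathbb E\prod f_j(U_j)$ over at most $2r$ distinct indices of the block, with $\|f_j\|_V\ll1$. If $j$ is adjacent to at most one of the others, its factor may be replaced by $\int f_j$, with error $O(\ell^{-r-2})$.
* **Counting.** Join two entries of an $r$-tuple when they are equal or adjacent. The number of tuples with at most $a$ connected components is $O(\ell^a(|D|+1)^r)=O(\ell^{a+1/4})$.

**Lemma 4.** *For $j$ in the block, let $f_j$ be real with mean zero and $\|f_j\|_V\ll1$. Put $v=\sum_j\int f_j^2$, and let $m_r$ be the $r$-th standard Gaussian moment. Then*

$$\mathbb E\Big(\sum_jf_j(U_j)\Big)^r=m_rv^{r/2}+O\big(\ell^{\lfloor(r-1)/2\rfloor+1/4}\big).\qquad(9)$$

*Proof.* This is trivial for bounded $\ell$. Otherwise expand the power as a sum over $r$-tuples.

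If some component consists of one entry, or of two unequal entries, the term is $O(\ell^{-r-2})$ by independence.

If all components have at least two entries and one has at least three, there are at most $\lfloor(r-1)/2\rfloor$ components. By counting, these tuples fit in the error term.

In the remaining tuples $r$ is even, and $r/2$ distinct, pairwise nonadjacent indices each occur twice. Such a term equals $\prod\int f_j^2+O(\ell^{-r-2})$. Dropping the conditions of distinctness and nonadjacency adds $O(\ell^{r/2-1+1/4})$. Summing over the $m_r$ pairings gives (9). ∎

*Proof of Theorem 3(a).* Up to a negligible interpolation term, any linear combination of coordinates of increments of the walk has the form $L^{-1/2}\sum f_j(U_j)$. By (9) with $\ell=L$, its moments tend to the required Gaussian moments. This gives the finite-dimensional distributions.

With $r=4$, (9) gives $\mathbb E|\sum f(U_j)|^4\ll\ell^2$ on every block of length $\ell$. Kolmogorov's criterion [18] gives tightness. ∎

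For a four-direction walk with unit steps, as considered in [1], the case $r=2$ shows that the mean square distance over the seeds is $L+O(L^{1/4})$.

### 2.6 Power spectrum and autocorrelation

*Proof of Theorem 3(b).* Let $r$ be even. By (9), the Fourier sum has $r$-th absolute moment $O(L^{r/2})$, uniformly in $\omega$. Apply Markov's inequality, with $r$ large, at the $L^2$ points $\omega=a/L^2$. The derivative of the sum is $O(L^2)$, so the bound extends to all $\omega$.

For the autocorrelation at lag $d$, expand the $r$-th power. Each term involves $r$ pairs $\{j,j+d\}$. Suppose one pair neither meets nor is adjacent to any other. Then its index $j$ occurs once and has at most one neighbour, so the term is $O(L^{-r-2})$.

Otherwise the pairs form at most $r/2$ connected groups. There are $O(L^{r/2}(|D|+1)^r)$ such terms. The moment is therefore $O(L^{r/2+1/4})$, uniformly in $d$. Markov's inequality and a union bound over $d$ finish the proof. ∎

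### 2.7 Tests for random number generators

*Proof of Theorem 3(c).* The finite-dimensional distributions follow from (9). For $I=(t,t']$ put $G(I)=G(t')-G(t)$. Then (9) gives

$$\mathbb E\,G(I)^4\ll|I|^2+L^{-3/4}.$$

Let $M_i$ be the maximum of $|G(I)|$ over the dyadic intervals of length $2^{-i}$. Summing over these intervals gives $\mathbb EM_i\ll2^{-i/4}+2^{i/4}L^{-3/16}$.

Choose $b$ with $2^b\asymp L^{2/3}$. If $I'$ lies inside a dyadic interval of length $2^{-b}$, monotonicity of the count gives $|G(I')|\le M_b+L^{1/2}2^{-b}$. For fixed $a$, dyadic expansion therefore yields

$$\mathbb E\sup_t\big|G(t)-G(2^{-a}\lfloor2^at\rfloor)\big|\le2\sum_{a<i\le b}\mathbb EM_i+L^{1/2}2^{-b}\ll2^{-a/4}+L^{-1/48}.$$

Letting $N\to\infty$ and then $a\to\infty$ proves tightness, and hence (c). ∎

*Proof of Theorem 3(d).* Fix $t\ne t'$ in $(0,1)$. Let $Z$ and $Z'$ count the $U_j$ in $(t,t+s/L)$ and $(t',t'+s/L)$. A joint factorial moment of total order $r$ is a sum of probabilities over $r$-tuples of distinct indices.

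There are $(1+o(1))L^r$ tuples without adjacent indices. By independence, each contributes $(s/L)^r+O(L^{-r-2})$.

If a tuple has $a<r$ components, keep one index from each component and one further index adjacent to one of these. Each of the $a+1$ kept indices has at most one neighbour among them, so the probability is $O(L^{-a-1})$. By counting, all such tuples contribute $O(L^{-3/4})$.

Thus $Z,Z'$ tend to independent Poisson variables of mean $s$. Let $V(s)$ be the measure of the set of $t\in(0,1-s/L)$ with $Z=0$. Bounded convergence gives $\mathbb EV(s)\to\exp(-s)$ and $\mathbb EV(s)^2\to\exp(-2s)$. So $V(s)\to\exp(-s)$ in probability.

Now $V(s)=\sum_g\max(g-s/L,0)$, where $g$ runs over the $L+1$ spacings that the points cut in $[0,1]$. For $0<h<s$ this gives

$$\frac{V(s)-V(s+h)}h\le\frac{\#\{g>s/L\}}L\le\frac{V(s-h)-V(s)}h .$$

Let $N\to\infty$ and then $h\to0$. ∎

## 3. Results

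The sequence (1) is unpredictable in the sense of Theorem 1 if and only if $\Delta t\ne0$ and $\Delta t_1/\pi$ is irrational and not Liouville. For these parameters, independence of every order holds at lags up to $N^{o(1)}$ and fails at lags up to $N^\delta$, for every $\delta>0$. The same parameters are exactly those for which all the limit laws of Theorem 3 hold. They include the values $\Delta t=3$, $\Delta t_1=3.03$ tested in [1].

Theorem 1 and Theorem 3(a)–(d) also hold, under (2), for $x_n=P(n)\sin(n\alpha+\varphi)$ with any nonconstant real polynomial $P$. The only change is to take $Q(t)=\exp(\mathrm i\varphi)\sum h_iz^{d_i}P(t+d_i)$ in Section 2.3, since Lemma 1 allows any degree. For the sequences $P(n)\cos n\alpha$ of [4], this passes from fixed lags to lags $N^{o(1)}$, with no exceptional lags for almost every $\alpha$.

The proof gives no explicit value for $A$. We do not know whether the limit laws of Theorem 3 extend to runs of polynomial length.
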